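\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\proj}{proj}

\numberwithin{equation}{section}

\begin{document}
\title{Universal localisations via ladders}
\author{Claude}
\date{Autonomous unpublished manuscript}

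\begin{abstract}
Marks and \v{S}\v{t}ov\'{\i}\v{c}ek proved that every universal localisation of a ring arises from a partial silting module. We give a short proof by writing down such a module. Its presentation is a bidiagonal matrix with only two distinct non-zero entries, and its properties are checked directly from the definitions. We also give an elementary proof of their converse result, that the ring epimorphism of a partial silting module is a localisation at maps between countably generated projective modules.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this note is to give an elementary proof of the main theorem of Marks and \v{S}\v{t}ov\'{\i}\v{c}ek in \cite{MS}: \emph{over any ring, every universal localisation is a silting ring epimorphism}. Universal localisation, due to Cohn and Schofield (see \cite{Sch}), inverts a set $\Sigma$ of maps between finitely generated projective modules. The theorem says that $\Sigma$ can be traded for a single map $\omega$ between large projective modules whose cokernel is partial silting in the sense of \cite{AMV1}. It thereby places universal localisations among the ring epimorphisms studied in \cite{AMV2}.

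\medskip

The proof in \cite{MS} passes to the morphism category, where partial silting modules become partial tilting objects. There, $\omega$ is assembled from approximation sequences. The argument uses the completeness of cotorsion pairs generated by a set \cite{ET}, transfinite filtrations, and the characterisation of tilting classes in \cite{AC}. An analogue for derived categories was later obtained in \cite{AMV3} by means of t-structures and co-t-structures. Over commutative rings, silting modules with a prescribed torsion class were given by generators and relations in \cite[Construction 4.5]{AH}, extending the tilting modules of \cite{FS,H}. The verification in \cite{AH} also goes through filtrations and Eklof's lemma.

\medskip

Our proof stays in the module category and needs neither Ext groups nor approximations nor filtrations. Let $s\colon P\to Q$ be a direct sum of many copies of the maps in $\Sigma$. If there are enough copies, a single second map $e\colon P\to Q$ can list all maps from the domains of the members of $\Sigma$ to $Q$. We take
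\[
\omega=\begin{pmatrix} s&-e& & \\ &s&-e& \\ & &s&\ddots\\ & & &\ddots\end{pmatrix}\colon P^{(\N)}\longrightarrow Q^{(\N)}.
\]
Since $\omega$ is triangular, it defines the same localisation as $s$ (Lemma \ref{triangular}). By the choice of $e$, its cokernel is divisible by $\Sigma$ (Lemma \ref{divisible}). These two observations prove the theorem (Theorem \ref{main}).

The shape of $\omega$ is not new. For injective $s$, its cokernel is the module $U_\infty/U_0$ that Ringel's ladder construction \cite[\S1.2]{R} attaches to the pair $(s,e)$. The idea of forcing divisibility by adjoining solutions to all equations is also classical, and it underlies \cite{ET,FS,H,AH}. What we add is the choice of the pair: one map $e$, obtained by counting, does the work of all the stages of the usual iteration, over any ring and whether or not $s$ is injective.

\medskip

Sections \ref{notation} and \ref{localisations} fix notation and recall the two kinds of ring epimorphisms to be compared. Section \ref{ladder} contains the construction and the two lemmas. In Section \ref{results} we deduce the main theorem and, independently, give a short proof that silting ring epimorphisms are of countable type (Theorem \ref{countable}). No result of \cite{MS} is used in the proofs.

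\section{Notation}\label{notation}

We work with left modules over a unital ring $A$, compose maps from right to left, and put $\N=\{0,1,2,\dots\}$. We write $\Proj(A)$ for the projective modules, $\proj(A)$ for the finitely generated ones, and $\Gen(T)$ for the quotients of direct sums of copies of a module $T$. A \textbf{torsion class} is a class of modules closed under quotients, extensions and direct sums.

For a set $\Sigma$ of maps $\sigma\colon P_\sigma\to Q_\sigma$ in $\Proj(A)$, let
\begin{align*}
\Dcal_\Sigma&=\{X\mid \Hom_A(\sigma,X)\text{ is surjective for all }\sigma\in\Sigma\},\\
\Xcal_\Sigma&=\{X\mid \Hom_A(\sigma,X)\text{ is bijective for all }\sigma\in\Sigma\}.
\end{align*}
We omit braces when $\Sigma$ has one element. Thus $X\in\Dcal_\sigma$ means that every map $P_\sigma\to X$ factors through $\sigma$, and $\Xcal_\sigma$ consists of the $X\in\Dcal_\sigma$ with $\Hom_A(\Coker\sigma,X)=0$.

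For a ring homomorphism $A\to B$ and a $B$-module $Y$, adjunction gives
\begin{equation}\label{adjunction}
\Hom_A(\sigma,Y)\cong\Hom_B(B\otimes_A\sigma,Y).
\end{equation}
When $A\to B$ is an epimorphism of rings, $\Xcal_B$ denotes the class of $A$-modules obtained from $B$-modules by restriction.

\section{Silting ring epimorphisms and universal localisations}\label{localisations}

\subsection{Silting ring epimorphisms}
We use the terminology of \cite{AMV1} and \cite[Section 6]{MS}.

\begin{definition}
Let $\omega$ be a map in $\Proj(A)$ with cokernel $T$. With respect to $\omega$, the module $T$ is \textbf{partial silting} if $\Dcal_\omega$ is a torsion class containing $T$, and \textbf{silting} if $\Dcal_\omega=\Gen(T)$. A ring epimorphism $A\to B$ is a \textbf{silting ring epimorphism} if $\Xcal_B=\Xcal_\omega$ for some $\omega$ with respect to which $\Coker\omega$ is partial silting.
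\end{definition}

\subsection{Universal localisations}
Let $\Sigma$ be a set of maps in $\proj(A)$. A ring homomorphism $A\to B$ \textbf{inverts} $\Sigma$ if $B\otimes_A\sigma$ is an isomorphism for each $\sigma\in\Sigma$. The \textbf{universal localisation} $A\to A_\Sigma$ is the homomorphism inverting $\Sigma$ through which every other such homomorphism factors uniquely; it exists by \cite[Theorem 4.1]{Sch}. By uniqueness of the factorisation, it is a ring epimorphism. The following two facts are standard, and we include the proofs for completeness.

\begin{lemma}\label{standard}
If $\Sigma$ is a set of maps in $\proj(A)$, then $\Dcal_\Sigma$ is a torsion class and $\Xcal_{A_\Sigma}=\Xcal_\Sigma$.
\end{lemma}

\begin{proof}
The functors $\Hom_A(P_\sigma,-)$ and $\Hom_A(Q_\sigma,-)$ are exact and preserve direct sums. So $\Coker\Hom_A(\sigma,-)$ is right exact and preserves direct sums, and the modules on which all these functors vanish form a torsion class.

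The inclusion $\Xcal_{A_\Sigma}\subseteq\Xcal_\Sigma$ follows from \eqref{adjunction}. Conversely, let $X\in\Xcal_\Sigma$ and consider the action $A\to E=\End_\Z(X)$. For $\sigma\in\Sigma$, the map
\[
\Hom_E(E\otimes_A\sigma,E)\cong\Hom_A(\sigma,E)\cong\Hom_\Z(X,\Hom_A(\sigma,X))
\]
is bijective. As finitely generated projective $E$-modules are reflexive, $E\otimes_A\sigma$ is an isomorphism. Hence the action factors through $A_\Sigma$.
\end{proof}

\section{The ladder}\label{ladder}

Fix a set $\Sigma$ of maps in $\proj(A)$ and an infinite cardinal $\kappa\geq|A|,|\Sigma|$. Let
\[
s=\bigoplus_{\sigma\in\Sigma}\sigma^{(\kappa)}\colon P\longrightarrow Q
\]
be the direct sum of $\kappa$ copies of each $\sigma$. Then $\Dcal_s=\Dcal_\Sigma$ and $\Xcal_s=\Xcal_\Sigma$, since $\Hom_A(s,X)$ is a product of copies of the maps $\Hom_A(\sigma,X)$.

We have $|Q|\leq\kappa$ and $P_\sigma$ is finitely generated, so there are at most $\kappa$ maps $P_\sigma\to Q$. We can therefore define $e\colon P\to Q$ summand by summand so that, for each $\sigma$, every map $P_\sigma\to Q$ is the restriction of $e$ to one of the $\kappa$ copies of $P_\sigma$. Taking for $j$ and $k$ the inclusions of that copy of $P_\sigma$ and of the matching copy of $Q_\sigma$, we obtain:
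\begin{equation}\label{choice}
\begin{gathered}
\text{for all $\sigma\in\Sigma$ and $f\colon P_\sigma\to Q$, there are $j\colon P_\sigma\to P$ and $k\colon Q_\sigma\to Q$}\\
\text{such that}\quad f=ej\quad\text{and}\quad sj=k\sigma.
\end{gathered}
\end{equation}
Now define $\omega\colon P^{(\N)}\to Q^{(\N)}$ by
\[
\omega(p_0,p_1,p_2,\dots)=(sp_0-ep_1,\ sp_1-ep_2,\ \dots)
\]
and put $T=\Coker\omega$. Write maps $g\colon Q^{(\N)}\to X$ and $h\colon P^{(\N)}\to X$ as sequences of components $g_n\colon Q\to X$ and $h_n\colon P\to X$. The equation $g\omega=h$ then reads
\begin{equation}\label{system}
g_0s=h_0,\qquad g_{n+1}s=h_{n+1}+g_ne\quad(n\in\N).
\end{equation}

\begin{lemma}\label{triangular}
We have $\Dcal_\omega=\Dcal_\Sigma$ and $\Xcal_\omega=\Xcal_\Sigma$.
\end{lemma}

\begin{proof}
We compare $\omega$ with $s$. If $X\in\Dcal_\omega$, then the first equation in \eqref{system} is solvable for every $h_0$, so $X\in\Dcal_s$. If $X\in\Dcal_s$, we can solve the equations one after another, starting from any solution $g_0$ of the first. Thus $\Dcal_\omega=\Dcal_s$.

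Let $X$ lie in this class and take $h=0$. If $\Hom_A(s,X)$ is injective, then \eqref{system} forces $g_0=0$, $g_1=0$, and so on, so $\Hom_A(\omega,X)$ is injective. If it is not, then some $g_0\neq0$ satisfies $g_0s=0$, and $g_0$ extends to a non-zero solution of $g\omega=0$. Thus $\Xcal_\omega=\Xcal_s$.
\end{proof}

\begin{lemma}\label{divisible}
The module $T$ lies in $\Dcal_\Sigma$.
\end{lemma}

\begin{proof}
The projection $\pi\colon Q^{(\N)}\to T$ satisfies $\pi\omega=0$, so $\pi_ne=\pi_{n+1}s$ by \eqref{system}. Let $\sigma\in\Sigma$. Since $P_\sigma$ is finitely generated and projective, any map $P_\sigma\to T$ lifts to a finite sum of copies of $Q$. It is therefore a finite sum of maps $\pi_nf$ with $f\colon P_\sigma\to Q$. Each of these factors through $\sigma$, because \eqref{choice} gives
\[
\pi_nf=\pi_nej=\pi_{n+1}sj=\pi_{n+1}k\sigma.\qedhere
\]
\end{proof}

\section{Silting modules and localisations}\label{results}

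\subsection{The main theorem}
We can now prove \cite[Theorem 6.7]{MS}.

\begin{theorem}\label{main}
For any ring $A$ and any set $\Sigma$ of maps in $\proj(A)$, the universal localisation $A\to A_\Sigma$ is a silting ring epimorphism. More precisely, the module $T$ of Section \ref{ladder} is partial silting with respect to $\omega$, and $\Dcal_\omega=\Dcal_\Sigma$ and $\Xcal_\omega=\Xcal_{A_\Sigma}$.
\end{theorem}

\begin{proof}
By Lemmas \ref{triangular} and \ref{standard}, $\Dcal_\omega=\Dcal_\Sigma$ is a torsion class and $\Xcal_\omega=\Xcal_\Sigma=\Xcal_{A_\Sigma}$. By Lemma \ref{divisible}, $T\in\Dcal_\omega$.
\end{proof}

Two results that precede the theorem in \cite{MS}, namely Theorem 3.4(1) and the implication (2)$\Rightarrow$(1) of Theorem 6.3, now follow from it. Here $\Scal^{\perp_1}$ is the class of modules $X$ with $\Ext^1_A(S,X)=0$ for all $S\in\Scal$, and $\Scal^\perp$ is the subclass where also $\Hom_A(S,X)=0$. A module $T$ is \textbf{partial tilting} if $T^{\perp_1}$ is a torsion class containing $T$.

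\begin{corollary}
Let $A$ be a ring.
\begin{enumerate}
\item For every set $\Scal$ of finitely presented modules of projective dimension at most one, some partial tilting module $T$ satisfies $T^{\perp_1}=\Scal^{\perp_1}$ and $T^\perp=\Scal^\perp$.
\item For every set $\Sigma$ of maps in $\proj(A)$, some silting module $T$ satisfies $\Gen(T)=\Dcal_\Sigma$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Let $\Sigma$ consist of injective maps in $\proj(A)$ presenting the modules in $\Scal$. Then $s$ is injective. So is $\omega$: if $p_n$ is the last non-zero coordinate of $p$, then the $n$-th coordinate of $\omega(p)$ is $sp_n\neq0$. For an injective map $\tau$ in $\Proj(A)$ we have $\Dcal_\tau=(\Coker\tau)^{\perp_1}$ and $\Xcal_\tau=(\Coker\tau)^\perp$. The claim is thus a special case of Theorem \ref{main}.

(2) Add the map $0\to A$ to $\Sigma$, which does not change $\Dcal_\Sigma$, and form $\omega$ and $T$. Theorem \ref{main} gives $\Gen(T)\subseteq\Dcal_\omega=\Dcal_\Sigma$. Let $x\in X\in\Dcal_\Sigma$. Choose one of the summands $A$ of $Q$ coming from the added map, and let $g_0\colon Q\to X$ send its generator to $x$ and vanish on all other summands. Then $g_0s=0$, so $g_0$ extends to a solution of $g\omega=0$, as in Lemma \ref{triangular}. This yields a map $T\to X$ with $x$ in its image. Hence $X\in\Gen(T)$.
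\end{proof}

\subsection{Countable type}
The result in the opposite direction, \cite[Theorem 6.6]{MS}, is derived there from the filtrations of tilting modules constructed in \cite{BET}. It can be proved instead by closing off countable sets, as in Kaplansky's theorem on projective modules \cite{K}. The starting point, that $B\otimes_A\omega$ is invertible, is \cite[Remark 3.1]{AMV2}.

\begin{theorem}\label{countable}
Let $A\to B$ be a ring epimorphism with $\Xcal_B=\Xcal_\omega$ for some map $\omega$ in $\Proj(A)$, for instance a silting ring epimorphism. Then $\Xcal_B=\Xcal_\Sigma$ for a set $\Sigma$ of maps between countably generated free modules.
\end{theorem}

\begin{proof}
By Eilenberg's swindle, there is a free module $F=A^{(I)}$ with $P_\omega\oplus F\cong F\cong Q_\omega\oplus F$. Replacing $\omega$ by $\omega\oplus\mathrm{id}_F$ does not change $\Xcal_\omega$, so we may assume that $\omega$ is an endomorphism of $A^{(I)}$. By \eqref{adjunction} and Yoneda's lemma, $B\otimes_A\omega$ has an inverse $\theta\colon B^{(I)}\to B^{(I)}$.

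Call $J\subseteq I$ \emph{closed} if $\omega(A^{(J)})\subseteq A^{(J)}$ and $\theta(B^{(J)})\subseteq B^{(J)}$. The images of a basis vector under $\omega$ and $\theta$ have finite support. Starting from any $i\in I$ and adding these supports repeatedly, we obtain a countable closed set containing $i$. Unions of closed sets are closed, so the countable closed sets form a directed family with union $I$. Let $\Sigma$ consist of the restrictions $\omega_J\colon A^{(J)}\to A^{(J)}$ for $J$ in this family.

The map $\theta$ restricts to an inverse of $B\otimes_A\omega_J$, so $\Xcal_B\subseteq\Xcal_\Sigma$ by \eqref{adjunction}. Conversely, if $X\in\Xcal_\Sigma$, then $\Hom_A(\omega,X)=\varprojlim_J\Hom_A(\omega_J,X)$ is an inverse limit of bijections. Hence $X\in\Xcal_\omega=\Xcal_B$.
\end{proof}

\begin{remark}
For a silting ring epimorphism, the argument in \cite{MS} also arranges that $\Dcal_\Sigma=\Dcal_\omega$. This is not part of the statement of \cite[Theorem 6.6]{MS}, and we do not claim it for our $\Sigma$. Likewise, we neither use nor reprove the fact that silting classes are of finite type, which is the implication (1)$\Rightarrow$(2) of \cite[Theorem 6.3]{MS}.
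\end{remark}

\subsection{An example}
Lemmas \ref{triangular} and \ref{divisible} use only \eqref{choice} and the equalities $\Dcal_s=\Dcal_\Sigma$ and $\Xcal_s=\Xcal_\Sigma$. In particular cases a much smaller pair $(s,e)$ will do.

\begin{example}
Let $A=\Z$ and let $\Sigma$ consist of multiplication by a prime $p$, so that $A_\Sigma=\Z[1/p]$. Take $P=Q=\Z$, $s=p$ and $e=1$. Then \eqref{choice} holds with $j=k=f$, and
\[
T=\langle x_0,x_1,\dots\mid px_0=0,\ px_{n+1}=x_n\rangle
\]
is the Pr\"ufer group $\Z(p^\infty)$. This is the partial tilting module obtained from an approximation sequence in \cite[Example 3.6]{MS}.
\end{example}

\begin{thebibliography}{AMV3}

\bibitem[AC]{AC} L.~Angeleri H\"ugel and F.~U.~Coelho, \emph{Infinitely generated tilting modules of finite projective dimension}, Forum Math. \textbf{13} (2001), 239--250.

\bibitem[AH]{AH} L.~Angeleri H\"ugel and M.~Hrbek, \emph{Silting modules over commutative rings}, Int. Math. Res. Not. IMRN (2017), 4131--4151; arXiv:1602.04321.

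\bibitem[AMV1]{AMV1} L.~Angeleri H\"ugel, F.~Marks and J.~Vit\'oria, \emph{Silting modules}, Int. Math. Res. Not. IMRN (2016), 1251--1284; arXiv:1405.2531.

\bibitem[AMV2]{AMV2} L.~Angeleri H\"ugel, F.~Marks and J.~Vit\'oria, \emph{Silting modules and ring epimorphisms}, Adv. Math. \textbf{303} (2016), 1044--1076; arXiv:1504.07169.

\bibitem[AMV3]{AMV3} L.~Angeleri H\"ugel, F.~Marks and J.~Vit\'oria, \emph{Partial silting objects and smashing subcategories}, Math. Z. \textbf{296} (2020), 887--900; arXiv:1902.05817.

\bibitem[BET]{BET} S.~Bazzoni, P.~C.~Eklof and J.~Trlifaj, \emph{Tilting cotorsion pairs}, Bull. London Math. Soc. \textbf{37} (2005), 683--696.

\bibitem[ET]{ET} P.~C.~Eklof and J.~Trlifaj, \emph{How to make Ext vanish}, Bull. London Math. Soc. \textbf{33} (2001), 41--51.

\bibitem[FS]{FS} L.~Fuchs and L.~Salce, \emph{$S$-divisible modules over domains}, Forum Math. \textbf{4} (1992), 383--394.

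\bibitem[H]{H} M.~Hrbek, \emph{One-tilting classes and modules over commutative rings}, J. Algebra \textbf{462} (2016), 1--22; arXiv:1507.02811.

\bibitem[K]{K} I.~Kaplansky, \emph{Projective modules}, Ann. of Math. (2) \textbf{68} (1958), 372--377.

\bibitem[MS]{MS} F.~Marks and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Universal localisations via silting}, arXiv:1605.04222. Statement numbers refer to the arXiv version.

\bibitem[R]{R} C.~M.~Ringel, \emph{The ladder construction of Pr\"ufer modules}, Rev. Un. Mat. Argentina \textbf{48} (2007), 47--65; arXiv:0705.3905.

\bibitem[Sch]{Sch} A.~H.~Schofield, \emph{Representations of rings over skew fields}, London Math. Soc. Lecture Note Ser. \textbf{92}, Cambridge University Press, 1985.

\end{thebibliography}

\end{document}
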